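\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\ov}{ov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Secret Sharing over Rings from Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Strongly multiplicative secret sharing over $\ZZ/2^k$ with a threshold near $n/3$ has so far been obtained either from an extension ring, which multiplies the length of a share, or by clearing denominators, which adds $\Theta(n)$ bits. We show that a constant number of additional bits suffices. For every $\varepsilon>0$ there is an integer $\Delta$ such that, for every modulus $M$ and every number $n$ of players, secrets in $\ZZ/M$ can be shared modulo a divisor of $\Delta M$, with $t$-privacy and with products of $d$ secrets determined by any set of more than $d(t+\varepsilon n)$ players. The schemes come from curves over $\ZZ_p$, evaluated at points which may meet in the special fibre. We also prove a matching lower bound. If $t=\Theta(n)$ and products of two secrets are to be determined by $2t+g\leq n-t$ players, then for large $k$ the optimal share length over $\ZZ/2^k$ is $k+\Theta(n/g)$, up to one bit.
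\end{abstract}

\section{Introduction}\label{sec:intro}
Much of secure multiparty computation rests on the secret sharing scheme introduced by Shamir in 1979 \cite{Sha79}. Each of $n$ players receives one value of a polynomial of degree $t$ over a field. Any $t$ players learn nothing, a share is as long as the secret, and any $2t+1$ products of shares determine the product of two secrets. For $t<n/3$ the scheme is therefore strongly multiplicative in the sense of \cite{CDM00}. It was extended to curves of higher genus in \cite{CC06}. Computers, however, calculate in $\ZZ/2^k$, and Lagrange interpolation over this ring already fails for three points.

Two remedies are known. The first is to enlarge the ring by an extension of degree about $\log_2 n$, see \cite{CF02} and \cite{ACD19}. By lifting codes and curves, the degree was brought down to a constant in \cite{ACD20} and, with strong multiplication, in \cite{CRX21}. For $t$ near $n/3$ a share is then still several times as long as the secret. The second remedy is to enlarge the modulus so that it absorbs the denominators in Lagrange's formula, as in \cite{Sho00} and \cite{CKL21}. This adds $\Theta(n)$ bits to each share. These results leave open whether shares of length $(1+o(1))k$ are possible when $n$ is large compared with $k$. We show that they are, and we determine the order of the necessary excess.

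Our schemes for $\ZZ/p^k$, which we call \emph{cluster schemes}, depend on the following data:
\begin{itemize}
\item a smooth projective curve $X$ over $\ZZ_p$ whose special fibre has many rational points;
\item a module $L_j$ of global sections of a line bundle of degree $j$ on $X$;
\item and points $Q,P_1,\ldots,P_n\in X(\ZZ_p)$, where several of the $P_i$ may have the same reduction.
\end{itemize}
The secret and the shares belonging to $f\in L_j$ are
$$f(Q)\bmod p^k\quad\text{and}\quad f(P_i)\bmod p^{k+\ell},\qquad\text{where}\quad \ell=\max_i\sum_{i'\neq i}P_i\cdot P_{i'}$$
is a sum of intersection numbers on the arithmetic surface $X$. The codes over rings in \cite{Wal99} and \cite{CRX21} use disjoint points, and the Weil bound then forces the genus to be at least a fixed multiple of $n$. Allowing clusters of bounded size lets us take the genus to be an arbitrarily small multiple of $n$, while $\ell$ stays bounded.

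Section \ref{sec:sharing} fixes the notions from secret sharing that we need. In section \ref{sec:surfaces} we study interpolation along horizontal divisors on $X$ and bound the loss of $p$-adic precision by intersection numbers.

Section \ref{sec:schemes} contains the main results. Theorem \ref{thm:moduli} gives schemes modulo any integer $M$ whose thresholds are those of Shamir's scheme up to $\varepsilon n$ per factor and whose shares have $\log_2M+O_\varepsilon(1)$ bits. It also covers packed secrets. Theorem \ref{thm:lower} is a lower bound for all linear schemes, whether or not they come from curves. Together with the construction it shows the following. Suppose that $t$ players learn nothing and $2t+g\leq n-t$ players determine products. Then for large $k$, the least number $\ov$ of additional bits over $\ZZ/2^k$ satisfies
$$\frac{t}{36g}-1\ \leq\ \ov\ \leq\ O\Big(\frac ng\Big).$$

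Section \ref{sec:examples} is devoted to examples. The first shows that clearing denominators on the projective line is optimal up to a constant factor for exact thresholds. The second shows that the additional bits do not accumulate under repeated multiplication. In the last we compute share lengths for a thousand players.

\section{Arithmetic Secret Sharing over Rings}\label{sec:sharing}
We start with some notation. The players are the elements of $[n]=\{1,\ldots,n\}$, and $R=\ZZ/M$. The letter $p$ denotes a prime, $v_p$ the $p$-adic valuation, and $|\cdot|$ the absolute value on $\QQ_p$ with $|p|=1/p$. Tensor products of abelian groups are taken over $\ZZ$, and $\log$ is the natural logarithm.

A \emph{linear scheme} for $R^w$ consists of finite abelian groups $G_1,\ldots,G_n$ and a subgroup
$$\CC\subset R^w\times G_1\times\cdots\times G_n$$
which surjects onto $R^w$. To share $s\in R^w$, the dealer draws a uniformly random $x=(x_0,x_1,\ldots,x_n)\in\CC$ with $x_0=s$ and gives $x_i$ to player $i$. For $d\geq1$ let
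$$\CC^{*d}\subset R^w\times G_1^{\otimes d}\times\cdots\times G_n^{\otimes d}$$
be the subgroup generated by the products of $d$ elements of $\CC$. Here secrets are multiplied in the ring $R^w$ and shares are multiplied by the tensor product, so that a player may apply any multilinear map to his shares. If $G_i=\ZZ/M'$, this is just multiplication in $\ZZ/M'$.

The following is the analogue for rings of the definition of an arithmetic secret sharing scheme in \cite{CCX14}.

\begin{defn}
Let $\CC$ be a linear scheme for $R^w$.
\begin{enumerate}
\item $\CC$ has \emph{$t$-privacy} if for every set $A$ of at most $t$ players and every $s\in R^w$ there is an $x\in\CC$ with $x_0=s$ and $x_i=0$ for all $i\in A$.
\item $\CC$ has \emph{$(d,r)$-reconstruction} if every $y\in\CC^{*d}$ which vanishes at $r$ players satisfies $y_0=0$.
\end{enumerate}
\end{defn}

The first condition means that the distribution of the shares of $A$ does not depend on the secret. The second means that on $\CC^{*d}$ the secret is an additive function of the entries of any $r$ players.

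Let $w=1$ and suppose that $\CC$ has $t$-privacy and $(2,r)$-reconstruction with $r\leq n$. Then $r>2t$, since otherwise we could cover $r$ players by two sets of size at most $t$ and multiply two sharings of $1$ vanishing on these sets. We write $r=2t+g$ and call $g\geq1$ the \emph{gap}. The scheme is \emph{strongly multiplicative} if $r\leq n-t$, that is, if $n\geq3t+g$.

\begin{defn}
The \emph{overhead} of a linear scheme for $\ZZ/p^k$ is $\max_i\log_p\#G_i-k$. We write $\ov_{p,k}(n,t,g)$ for the least overhead of a scheme with $n$ players, $t$-privacy and $(2,2t+g)$-reconstruction.
\end{defn}

For $R=\ZZ/p^k$, privacy and reconstruction are preserved if $\CC$ and the $G_i$ are replaced by their $p$-primary parts. We may thus always assume that these groups are $p$-groups.

\begin{lem}\label{lem:exponent}
Let $n\geq2t+g$, and let $\CC$ be a scheme for $\ZZ/p^k$ with $t$-privacy and $(2,2t+g)$-reconstruction. Then fewer than $g$ of the $p$-groups $G_i$ are killed by $p^{k-1}$. In particular, the overhead is nonnegative.
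\end{lem}
\begin{proof}
Suppose that $E$ is a set of $g$ such players. Choose disjoint sets $A,A'$ of $t$ players outside $E$, and sharings $x,x'$ of $1$ vanishing on $A$ and $A'$, respectively. Then $p^{k-1}xx'$ vanishes on $A\cup A'\cup E$ but has a nonzero secret.
\end{proof}

\begin{exmp}
Shamir's scheme over a Galois ring of degree $\lceil\log_p(n+1)\rceil$ has gap $1$, see \cite{ACD19}. Its overhead is about $k\log_pn$, and so is unbounded in both $k$ and $n$.
\end{exmp}

\section{Divisors and Interpolation on Arithmetic Surfaces}\label{sec:surfaces}
Throughout, $X$ is a smooth projective curve over $\ZZ_p$ with geometrically connected fibres of genus at most $\gamma$, and $\bar X$ is its special fibre. By a \emph{point} we mean an element of $X(\ZZ_p)$, viewed as a horizontal prime divisor.

\subsection{Horizontal divisors}
The completed local ring of $X$ at an $\FF_p$-rational point of $\bar X$ is isomorphic to $\ZZ_p[[x]]$. The points with this reduction are given by $x=\alpha$ for $\alpha\in p\ZZ_p$. Two such points $x=\alpha$ and $x=\alpha'$ have intersection number $v_p(\alpha-\alpha')$, whereas points with different reductions have intersection number zero.

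\begin{defn}
Let $\CA$ be a finite set of points. For $P\in\CA$ we set
$$c_\CA(P):=\sum_{P'\in\CA\setminus\{P\}}P\cdot P',\qquad \loss(\CA):=\max_{P\in\CA}c_\CA(P).$$
\end{defn}

These numbers do not increase when $\CA$ is replaced by a subset.

Fix a line bundle $\CL$ of degree one on the fibres, for instance the bundle of a point, and fix a generator of $P^*\CL$ for every point $P$. We put $L_j:=\Gamma(X,\CL^j)$, a free $\ZZ_p$-module of finite rank. Each $f\in L_j$ now has values $f(P)\in\ZZ_p$, and evaluation is compatible with the products $L_j\times L_{j'}\to L_{j+j'}$.

\begin{lem}\label{lem:conductor}
Let $Z=\sum_{P\in\CA}P$. Evaluation embeds $\Gamma(Z,\CL^j)$ into $\ZZ_p^\CA$. The image contains $p^{c_\CA(P)}$ times the unit vector of $P$ for every $P\in\CA$.
\end{lem}
\begin{proof}
The scheme $Z$ is a disjoint union over the reductions of the points, so we may assume that all points have the same reduction. Let their parameters be $\alpha_1,\ldots,\alpha_\rho$. By Weierstrass division,
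$$\Gamma(Z,\CO_Z)=\ZZ_p[x]\Big/\prod_i(x-\alpha_i).$$
The $\alpha_i$ are distinct, so evaluation is injective on this ring. The element $\prod_{i'\neq i}(x-\alpha_{i'})$ vanishes at all points but the $i$-th, where its valuation is $\sum_{i'\neq i}v_p(\alpha_i-\alpha_{i'})$. Finally, $\CL^j$ is trivial on the local scheme $Z$, and a generator has unit values at all the points.
\end{proof}

\subsection{Global sections}
The next proposition takes the place of Lagrange interpolation.

\begin{prop}\label{prop:interpolation}
Let $\CA$ be a finite set of points and let $\ell\geq\loss(\CA)$ be an integer.
\begin{enumerate}
\item\label{item:exist} Suppose that $\#\CA\leq j-2\gamma+1$. Then for each $P\in\CA$ there is an $f\in L_j$ with $f(P)=p^{c_\CA(P)}$ which vanishes at the other points of $\CA$.
\item\label{item:unique} Suppose that $\#\CA>j$ and $m\geq\ell$. If $f\in L_j$ satisfies $f(P)\equiv0\bmod p^m$ for all $P\in\CA$, then $f\in p^{m-\ell}L_j$.
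\item\label{item:formula} Suppose that $\#\CA>j$. Then for each point $Q$ there are $\lambda_P\in\ZZ_p$ with $p^\ell f(Q)=\sum_{P\in\CA}\lambda_Pf(P)$ for all $f\in L_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z=\sum_{P\in\CA}P$. Its special fibre $\bar Z$ is an effective divisor of degree $\#\CA$ on $\bar X$, in general not reduced.

In (\ref{item:exist}), the bundle $\CL^j(-Z)$ has degree at least $2\gamma-1$ on $\bar X$, so its first cohomology on $\bar X$ vanishes. Multiplication by $p$ is therefore surjective on the finitely generated module $H^1(X,\CL^j(-Z))$, which must then be zero. Hence $L_j\to\Gamma(Z,\CL^j)$ is surjective, and lemma \ref{lem:conductor} gives the claim.

Now let $\#\CA>j$. A section of $\CL^j$ on $\bar X$ which vanishes on $\bar Z$ is zero, and $L_j/pL_j$ embeds into $\Gamma(\bar X,\CL^j)$. The map of free modules $L_j\to\Gamma(Z,\CL^j)$ is thus injective modulo $p$, and consequently split injective. By lemma \ref{lem:conductor} we have $p^\ell\ZZ_p^\CA\subset\Gamma(Z,\CL^j)$. In (\ref{item:unique}), the restriction of $f$ therefore lies in $p^{m-\ell}\Gamma(Z,\CL^j)$, and the splitting shows that $f\in p^{m-\ell}L_j$. For (\ref{item:formula}), we use the splitting to extend $f\mapsto f(Q)$ to $\Gamma(Z,\CL^j)$, and we let $\lambda_P$ be its value on $p^\ell$ times the unit vector of $P$.
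\end{proof}

\begin{rem}
Restriction to the non-reduced divisor $\bar Z$ defines a code with multiplicities as in \cite{RT97}. The $\ell$ additional digits of the values in a cluster allow one to compute divided differences, and these reduce to the derivatives used in that code.
\end{rem}

\subsection{Points with small intersection numbers}
We need two results from the literature. By Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite[remark in \S3.2]{EHK04}, who build on Serre's class field towers, there is an absolute constant $\delta>0$ such that for every prime power $q$ and every $\gamma\geq0$ some curve of genus $\gamma$ over $\FF_q$ has at least $\delta\gamma\log q$ rational points. By \cite[Exp.~III, \S7]{SGA1}, every smooth projective curve over $\FF_p$ is the special fibre of a smooth projective curve over $\ZZ_p$.

\begin{prop}\label{prop:spread}
There is an absolute constant $c$ with the following property. For every prime $p$ and all integers $\gamma\geq0$, $n\geq1$, there is a curve $X$ of genus at most $\gamma$ with distinct points $Q,P_1,\ldots,P_n$ such that $Q$ meets none of the $P_i$ and
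$$\loss\{P_1,\ldots,P_n\}\leq\frac{cn}{(\gamma+1)\log p}.$$
\end{prop}
\begin{proof}
Among the curves of genus at most $\gamma$ over $\FF_p$, let $\bar X$ have the largest number $N$ of rational points, and let $X$ be a lift. Since $\PP^1$ is one of the candidates, we have $N\geq3$ and
$$N\geq\max\{p+1,\ \delta\gamma\log p\}\geq\delta'(\gamma+1)\log p,\qquad \delta':=\min\{1,\delta/2\}.$$
We lift one rational point to $Q$. We distribute the $P_i$ over the remaining ones, with at most $\rho=\lceil n/(N-1)\rceil$ in each class. Within a class we use parameters from the list $0,p,2p,\ldots,(\rho-1)p$. For the point with parameter $ip$, the sum of the intersection numbers is at most
\begin{equation}\label{eqn:loss}
\rho-1+v_p\big(i!\,(\rho-1-i)!\big)\leq\rho-1+v_p\big((\rho-1)!\big).
\end{equation}
This is at most $2(\rho-1)\leq2n/(N-1)\leq3n/N$, so we can take $c=3/\delta'$.
\end{proof}

\section{Cluster Schemes and their Parameters}\label{sec:schemes}
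\subsection{Construction}
Fix $t\geq0$ and $w\geq1$, and let $\CA=\{Q_1,\ldots,Q_w,P_1,\ldots,P_n\}$ consist of $w+n$ distinct points of $X$. Put
$$j=t+w+2\gamma-1,\qquad \ell=\loss\{P_1,\ldots,P_n\},\qquad a=\max_\nu c_\CA(Q_\nu).$$
Let $L\subset L_j$ be the submodule of those $f$ for which all $f(Q_\nu)$ are divisible by $p^a$. For $m\geq k$, the \emph{cluster scheme} $\CC$ with share modulus $p^m$ is the image of
\begin{align*}
L&\to(\ZZ/p^k)^w\times(\ZZ/p^m)^n\\
f&\mapsto\big(p^{-a}f(Q_1),\ldots,p^{-a}f(Q_w);\ f(P_1),\ldots,f(P_n)\big).
\end{align*}
The use of several secret points goes back to \cite{FY92}. For a single secret, proposition \ref{prop:spread} lets us arrange that $a=0$, and we obtain the scheme described in the introduction.

\subsection{Privacy and Reconstruction}
\begin{prop}\label{prop:parameters}
The cluster scheme has $t$-privacy. It has $(d,dj+1)$-reconstruction for every $d\geq1$ with $m\geq k+\ell+ad$.
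\end{prop}
\begin{proof}
The points of at most $t$ players together with the $Q_\nu$ form a set of size at most $t+w=j-2\gamma+1$. By proposition \ref{prop:interpolation}(\ref{item:exist}), a section vanishing at these players can be given arbitrary values in $p^a\ZZ_p$ at the $Q_\nu$. This proves privacy.

An element $y\in\CC^{*d}$ is represented by a sum $F\in L_{dj}$ of products of $d$ elements of $L$. Its entries at the players are $F(P_i)\bmod p^m$, and its secret consists of the $p^{-ad}F(Q_\nu)\bmod p^k$. If $y$ vanishes at $dj+1$ players, then $F\in p^{m-\ell}L_{dj}$ by proposition \ref{prop:interpolation}(\ref{item:unique}). Since $m-\ell-ad\geq k$, the secret is zero.
\end{proof}

False shares can be corrected with the usual error locator, compare \cite{Pel92}. This requires no further precision.

\begin{prop}\label{prop:decoding}
Let $w=1$, $a=0$, $m=k+\ell$, and write $Q=Q_1$. Let $F\in L_h$, and suppose that $z_1,\ldots,z_n\in\ZZ/p^m$ satisfy $z_i\equiv F(P_i)$ for all but at most $\tau$ indices. If $n>h+2\tau+2\gamma$, then the linear system
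$$E(Q)\equiv1,\qquad H(P_i)\equiv z_iE(P_i)\quad(1\leq i\leq n)\pmod{p^m}$$
has a solution $E\in L_{\tau+2\gamma}$, $H\in L_{h+\tau+2\gamma}$. Every solution satisfies $H(Q)\equiv F(Q)\bmod p^k$.
\end{prop}
\begin{proof}
By proposition \ref{prop:interpolation}(\ref{item:exist}) there is an $E$ with $E(Q)=1$ which vanishes at the false positions, and $(E,EF)$ is a solution. For any solution, $H-EF$ vanishes modulo $p^m$ at $n-\tau>h+\tau+2\gamma$ of the points $P_i$. It is therefore divisible by $p^k$, by proposition \ref{prop:interpolation}(\ref{item:unique}). Evaluating at $Q$ gives the claim.
\end{proof}

For $w=1$ we have $j=t+2\gamma$. Thus the single condition $n>3t+4\gamma$ gives both strong multiplication and the correction of $t$ false shares.

\subsection{Upper Bound on Overhead}
We now choose the curve, beginning with a prime power modulus. In what follows, $c$ is the constant of proposition \ref{prop:spread}.

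\begin{cor}\label{cor:upper}
For all $p,k,n,t$ and all $g\geq1$ we have
$$\ov_{p,k}(n,t,g)\leq\frac{4cn}{g\log p}.$$
\end{cor}
\begin{proof}
Take $\gamma=\lfloor(g-1)/4\rfloor$, so that $\gamma+1\geq g/4$. Use the points of proposition \ref{prop:spread}, with $w=1$, $a=0$ and $m=k+\ell$. The overhead is $\ell$, and $2j+1=2t+4\gamma+1\leq2t+g$.
\end{proof}

The bound on $p^\ell$ does not depend on $p$, so large primes cause no loss at all. This allows us to treat all moduli at once.

\begin{thm}\label{thm:moduli}
Let $\varepsilon>0$, and let $\Delta$ be the least common multiple of the positive integers up to $\exp(4c/\varepsilon)$. Let $M\geq2$, $n\geq1$ and $t\geq0$ be arbitrary.
\begin{enumerate}
\item There is a scheme for $\ZZ/M$ with shares in $\ZZ/M'$, where $M'$ divides $\Delta M$, which has $t$-privacy and $(d,r)$-reconstruction for all $d\geq1$ and all $r>d(t+\varepsilon n)$.
\item For $1\leq w\leq n$ and $D\geq1$ there is a scheme for $(\ZZ/M)^w$ with shares in $\ZZ/M'$, where $M'$ divides $\Delta^{D+1}M$, which has $t$-privacy and $(d,r)$-reconstruction for all $d\leq D$ and all $r>d(t+w-1+\varepsilon n)$.
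\end{enumerate}
\end{thm}
\begin{proof}
Set $\gamma=\lfloor\varepsilon n/2\rfloor$, so that $j\leq t+w-1+\varepsilon n$ and $\gamma+1>\varepsilon n/2$. Let $p^k$ be a prime power exactly dividing $M$. For the first claim we use the points of proposition \ref{prop:spread} and take $m=k+\ell$. For the second we apply that proposition with $n+w\leq2n$ in place of $n$, discard $Q$, use $w$ of the other points for the secrets, and take $m=k+\ell+aD$. In both cases $p^\ell$ and $p^a$ are at most $\exp(4c/\varepsilon)$, so they divide $\Delta$. Proposition \ref{prop:parameters} gives the required thresholds modulo $p^k$.

Now form the direct product of these schemes over the primes dividing $M$. By the Chinese remainder theorem, its secrets and shares lie in the stated rings. Privacy and reconstruction can be checked one primary part at a time.
\end{proof}

In particular, the first scheme is strongly multiplicative for all $t<(1-2\varepsilon)n/3$, and its shares exceed the secret by at most $\log_2\Delta$ bits.

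\begin{rem}
Sharing, reconstruction and error correction are linear algebra of size polynomial in $n$, once the values of bases of the $L_j$ at the chosen points are known modulo $p^m$. We treat these tables as part of the scheme and do not claim that they can be computed in polynomial time. Note also that reconstruction by proposition \ref{prop:interpolation}(\ref{item:formula}) ends with an exact division by a power of $p$. We return to this in section \ref{sec:repeated}.
\end{rem}

\subsection{General Lower Bound on Overhead}
We now show that corollary \ref{cor:upper} has the right order. Since an arbitrary scheme does not come with a curve, we have to find a substitute for a rational function of small degree. Its values will cluster $p$-adically, and its powers will then be far smaller on one set of players than on another. This is possible only if the overhead is large.

Until the statement of theorem \ref{thm:lower} we fix $p$, $t\geq g\geq1$, $n\geq3t+g$ and an integer $\ell\geq0$, and we put $r=2t+g$. We assume that $\ov_{p,k}(n,t,g)<\ell+1$ for infinitely many $k$. For a vector $y$ over $\QQ_p$ and a set $J$ of coordinates, write $\|y\|_J=\max_{i\in J}|y_i|$. Vectors are multiplied coordinatewise. We first let $k$ tend to infinity.

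\begin{lem}\label{lem:limit}
There are a set $I\subset[n]$ with $\#I\geq3t$ and a $\ZZ_p$-submodule $\Lambda\subset\ZZ_p^{\{0\}\cup I}$ with the following properties. Here $U$ is the $\QQ_p$-span of $\Lambda$, and $U^2$ is the span of the products of two elements of $U$.
\begin{enumerate}
\item[(P)] For each $A\subset I$ with $\#A\leq t$ there is an $e^A\in\Lambda$ with $e^A_0=1$ which vanishes on $A$.
\item[(R)] For each $K\subset I$ with $\#K=r$ and each $y\in U^2$ we have $|y_0|\leq p^\ell\|y\|_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $k>\ell$ and a scheme $\CC$ for $\ZZ/p^k$ with the given thresholds, whose $G_i$ are $p$-groups of order at most $p^{k+\ell}$. By lemma \ref{lem:exponent}, there is a set $I$ of more than $n-g$ players for which
$$G_i\cong\ZZ/p^{m_i}\oplus H_i,\qquad k\leq m_i\leq k+\ell,\qquad p^\ell H_i=0.$$
Let $\pi_i:G_i\to\ZZ/p^k$ be the first projection followed by reduction. The group $G_i\otimes G_i$ is the sum of $\ZZ/p^{m_i}$ and a group killed by $p^\ell$.

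Let $\ell\leq\sigma\leq k$, and let $y\in\CC^{*2}$ satisfy $(\pi_i\otimes\pi_i)(y_i)\equiv0\bmod p^\sigma$ for $r$ players $i\in I$. Then $p^{k+\ell-\sigma}y$ vanishes at these players. Hence $p^{k+\ell-\sigma}y_0=0$, that is,
\begin{equation}\label{eqn:finite}
y_0\equiv0\bmod p^{\sigma-\ell}.
\end{equation}

For each $A\subset I$ of size at most $t$, take a sharing of $1$ vanishing on $A$ and apply the $\pi_i$. Lift the result to a vector $e^{A,k}\in\ZZ_p^{\{0\}\cup I}$, keeping the entry $1$ at $0$ and the zeros on $A$. By compactness, there is a sequence of values of $k$ along which $I$ is constant and every $e^{A,k}$ converges to some $e^A$. Let $\Lambda$ be the span of the limits. Then (P) holds.

To prove (R) we may scale $y$ so that it is a $\ZZ_p$-linear combination of products $e^Ae^{A'}$. Suppose that $y$ vanishes modulo $p^\sigma$ on $K$, with $\sigma\geq\ell$. Choose $k\geq\sigma$ in our sequence such that $e^{A,k}\equiv e^A\bmod p^\sigma$ for all $A$, and replace the coefficients of $y$ by integers congruent to them modulo $p^\sigma$. Then \eqref{eqn:finite} shows that $y_0\equiv0\bmod p^{\sigma-\ell}$. As $y_0$ is integral and this holds for all such $\sigma$, we get (R).
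\end{proof}

We will often use the following consequence of (P):
\begin{equation}\label{eqn:twot}
\begin{minipage}{0.8\textwidth}
for every set of at most $2t$ indices in $I$ there is an integral vector $y\in U^2$ with $y_0=1$ which vanishes on this set.
\end{minipage}
\end{equation}
Indeed, a product $e^Ae^{A'}$ will do.

\begin{lem}\label{lem:relations}
The following statements hold.
\begin{enumerate}
\item\label{item:lambda} For $K\subset I$ with $\#K=r$ there is a $\lambda\in\QQ_p^K$ such that $y_0=\sum_{i\in K}\lambda_iy_i$ on $U^2$ and all $|\lambda_i|\leq p^\ell$. Fewer than $g$ of its entries satisfy $|\lambda_i|<1$.
\item\label{item:secret} For $J\subset I$ with $\#J=t+g$ and $x\in U$ we have $|x_0|\leq p^\ell\|x\|_J$.
\item\label{item:divisors} For $J\subset I$ with $\#J\leq t+g$, fewer than $g$ of the $\#J$ elementary divisors of $\Lambda|_J\subset\ZZ_p^J$ are divisible by $p^{\ell+1}$. Zero elementary divisors are included in this count.
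\end{enumerate}
\end{lem}
\begin{proof}
By (R), the map $y|_K\mapsto p^\ell y_0$ is a well-defined linear form on $U^2|_K$, and it is integral on $U^2|_K\cap\ZZ_p^K$. This module is a direct summand of $\ZZ_p^K$, so the form extends to an integral form on $\ZZ_p^K$. This gives $\lambda$. If $g$ entries had absolute value less than $1$, then \eqref{eqn:twot}, applied to the other $2t$ indices of $K$, would give $|1|<1$. This proves (\ref{item:lambda}).

For (\ref{item:secret}), choose $A\subset I\setminus J$ of size $t$ and apply (R) to $xe^A$ and $K=J\cup A$.

Suppose that (\ref{item:divisors}) fails. Then $\ZZ_p^J$ has a direct summand $W$ of rank $g$ whose standard pairing with $\Lambda|_J$ vanishes modulo $p^{\ell+1}$. There is a set $J_0\subset J$ of size $g$ such that $W$ projects isomorphically onto $\ZZ_p^{J_0}$. Choose $A\subset I\setminus J_0$ of size $t$ containing $J\setminus J_0$. Pairing $W$ with $e^A$ shows that $e^A$ vanishes modulo $p^{\ell+1}$ on $J_0$. Since $e^A_0=1$, this contradicts (\ref{item:secret}) for the set $A\cup J_0$.
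\end{proof}

Up to an error of $g$, the spaces $U$ and $U^2$ have the dimensions they would have for Shamir's scheme.

\begin{lem}\label{lem:dimensions}
We have $\dim U\leq t+g$ and $\dim U^2\leq2t+g$. For $J\subset I$ we have
$$\dim U|_J>\#J-g\ \text{ if }\#J\leq t+g,\qquad \dim U^2|_J>\#J-g\ \text{ if }\#J\leq2t+g.$$
\end{lem}
\begin{proof}
Let $K$ and $\lambda$ be as in lemma \ref{lem:relations}(\ref{item:lambda}). The space $U|_{\{0\}\cup K}$ is totally isotropic for the bilinear form $x_0x'_0-\sum\lambda_ix_ix'_i$, whose radical has dimension at most $g-1$. Its dimension is thus at most $(r+1+g-1)/2=t+g$. Any $t+g+1$ coordinates lie in some $\{0\}\cup K$, so $\dim U\leq t+g$.

Let $Y\subset\QQ_p^{\{0\}\cup I}$ be the space of linear relations satisfied by $U^2$. There is a set $J_0\subset I$ with $\#J_0\leq\dim Y$ such that any relation vanishing on $J_0$ vanishes on $I$. If $\dim Y\leq\#I-r$, we could choose $K$ disjoint from $J_0$. The corresponding $\lambda$ would be zero, contrary to \eqref{eqn:twot}. Hence $\dim Y>\#I-r$ and $\dim U^2\leq r$.

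The bound for $U|_J$ follows from lemma \ref{lem:relations}(\ref{item:divisors}). For the last bound, enlarge $J$ to a set $K$ of size $r$. On $U^2$, the form $y_0$ is a combination of $\dim U^2|_K$ of the coordinates in $K$. By \eqref{eqn:twot} this number exceeds $2t$. Deleting the $r-\#J$ extra coordinates lowers the dimension by at most $r-\#J$.
\end{proof}

Next we compare the sizes of a vector on two sets of players.

\begin{lem}\label{lem:compare}
Let $J,J'\subset I$ be disjoint, with $\#J\leq t$ and $\#J'=t+g$. On a subspace of $U$ of codimension at most $2g$ we have
$$\|x\|_J\leq p^{2\ell}\|x\|_{J'}.$$
\end{lem}
\begin{proof}
After enlarging $J$ we may assume that $\#J=t$. Let $\lambda$ belong to $K=J\cup J'$. For $x\in U$ set $z=(\lambda_ix_i)_{i\in J}$. For every $x'\in\Lambda$, parts (\ref{item:lambda}) and (\ref{item:secret}) of lemma \ref{lem:relations} give
\begin{equation}\label{eqn:pairing}
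\big|\langle z,x'|_J\rangle\big|=\Big|x_0x'_0-\sum_{i\in J'}\lambda_ix_ix'_i\Big|\leq p^\ell\|x\|_{J'}.
\end{equation}
Choose a basis $b_1,\ldots,b_t$ of $\ZZ_p^J$ such that $\Lambda|_J$ is spanned by multiples $d_\nu b_\nu$. We impose on $x$ the conditions $\langle z,b_\nu\rangle=0$ whenever $|d_\nu|<p^{-\ell}$, and $x_i=0$ whenever $i\in J$ and $|\lambda_i|<1$. By lemma \ref{lem:relations}, these are fewer than $2g$ linear conditions. When they hold, \eqref{eqn:pairing} yields
$$\|x\|_J\leq\|z\|_J=\max_\nu|\langle z,b_\nu\rangle|\leq p^{2\ell}\|x\|_{J'}.\qedhere$$
\end{proof}

We can now prove the lower bound. Finding a geometric progression inside a code with small square is also the theme of \cite{MZ15}; here we need in addition to control its absolute values.

\begin{thm}\label{thm:lower}
Let $p$ be a prime, $g\geq1$ and $n\geq3t+g$. For all sufficiently large $k$,
$$\ov_{p,k}(n,t,g)\geq\frac{t}{12(p+1)g}-1.$$
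\end{thm}
\begin{proof}
Denote the right hand side by $\beta$. By lemma \ref{lem:exponent} we may assume that $\beta>0$. Then $b:=\lfloor t/(p+1)\rfloor$ satisfies $12g\leq b\leq t$. Suppose that the inequality fails for infinitely many $k$. The preceding lemmas then apply with $\ell=\lfloor\beta\rfloor$. For $J\subset I$ let $U_J$ be the subspace of $U$ vanishing on $J$.

We first construct the substitute for a rational function. Fix $A\subset I$ of size $t-g$. Lemma \ref{lem:dimensions} gives $\dim U\geq t+1$, so $\dim U_A\geq g+1$. For each $J\subset I\setminus A$ of size $2g$, the same lemma gives
$$\dim U_{A\cup J}\leq(t+g)-(t+1)=g-1.$$
These are finitely many subspaces of codimension at least two in $U_A$. Since $\QQ_p$ is infinite, some plane $\langle f,f'\rangle\subset U_A$ meets all of them trivially. Every nonzero vector in this plane has fewer than $2g$ zeros on $I\setminus A$. Let $I'$ be the set of $i\in I\setminus A$ with $f_i\neq0$, and put $u=f'/f$ on $I'$. Then $\#I'\geq2t-g\geq(p+1)b$, and $u$ takes each value fewer than $2g$ times.

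Among the balls in $\QQ_p$ which contain $u_i$ for at least $b$ indices $i\in I'$, choose one of smallest radius. This is possible because $b\geq2g$. The ball is a union of $p$ smaller balls, so it contains $u_i$ for fewer than $pb$ indices. At least $b$ indices therefore lie outside it. By changing $f'$ within the plane we can apply any affine transformation to $u$, so we may assume that the ball is $p\ZZ_p$. We obtain disjoint sets $B,F\subset I'$ of size $b$ with
\begin{equation}\label{eqn:split}
|u_i|\leq p^{-1}\ \text{ for }i\in B,\qquad |u_i|\geq1\ \text{ for }i\in F.
\end{equation}

Next we find a space which is almost stable under $u$. Since $\#I\geq3t\geq2t+b$, there is a set $S\subset I$ of size $t+g-b$ disjoint from $A\cup B\cup F$. Let $V$ be the restriction of $U_S$ to $B\cup F$. Lemma \ref{lem:dimensions}, applied to $S\cup B$, gives
$$\dim V\geq t+1-\#S=b-g+1.$$
The space $fU_S+f'U_S$ consists of elements of $U^2$ which vanish on the $2t-b$ indices of $A\cup S$. Its restriction to $B\cup F$ is $f\cdot(V+uV)$. Using lemma \ref{lem:dimensions} again, we find
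$$\dim(V+uV)\leq(2t+g)-(2t-b-g+1)=b+2g-1.$$
Thus $(V+uV)/V$ has dimension at most $3g$. Let $V_\mu$ be the space of $h\in V$ such that $uh,\ldots,u^\mu h$ all lie in $V$. Then $V_{\mu+1}$ is the kernel of the map $V_\mu\to(V+uV)/V$ given by multiplication with $u^{\mu+1}$. By induction, $V_\mu$ has codimension at most $3g\mu$ in $V$.

Finally we apply lemma \ref{lem:compare} to the pairs $(B,S\cup F)$ and $(F,S\cup B)$. Intersecting the resulting subspaces with $U_S$ and restricting to $B\cup F$, we get subspaces $V',V''\subset V$ of codimension at most $2g$ with
$$\|h\|_B\leq p^{2\ell}\|h\|_F\ \text{ on }V',\qquad \|h\|_F\leq p^{2\ell}\|h\|_B\ \text{ on }V''.$$
Set $\mu=\lfloor(b-5g)/(3g)\rfloor$. Then $\dim V>3g\mu+4g$, so there is a nonzero $h\in V_\mu\cap V'$ with $u^\mu h\in V''$. As $h\in V'$, we have $\|h\|_F\neq0$. From \eqref{eqn:split} we obtain
$$\|h\|_F\leq\|u^\mu h\|_F\leq p^{2\ell}\|u^\mu h\|_B\leq p^{2\ell-\mu}\|h\|_B\leq p^{4\ell-\mu}\|h\|_F.$$
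It follows that
$$4\ell\geq\mu>\frac{b}{3g}-\frac83>\frac{t}{3(p+1)g}-3=4\beta+1,$$
which contradicts $\ell\leq\beta$.
\end{proof}

Combining this with corollary \ref{cor:upper} determines the order of the overhead.

\begin{cor}\label{cor:order}
Fix a prime $p$ and $\theta>0$. There are constants $c_1,c_2>0$ such that, whenever $t\geq\theta n$, $g\geq1$ and $3t+g\leq n$, we have
$$c_1\frac ng-1\leq\ov_{p,k}(n,t,g)\leq c_2\frac ng$$
for all sufficiently large $k$.
\end{cor}

\begin{rem}
The upper bound holds for every $k$. The lower bound cannot, since for $g=1$ and $k\log n=o(n)$ the Galois ring scheme has overhead $o(n)$. Because of the compactness argument in lemma \ref{lem:limit}, our proof does not say how large $k$ must be.
\end{rem}

\section{Examples}\label{sec:examples}
\subsection{Exact Thresholds from the Projective Line}
Let $X=\PP^1$, with the secret at infinity and the players at $0,1,\ldots,n-1$. The secret is then the coefficient of $x^t$ in a polynomial of degree at most $t$. The gap is $1$, and
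$$\ell=v_p\big((n-1)!\big)\leq\frac{n-1}{p-1}.$$
This is the $p$-part of the familiar device of multiplying the Lagrange coefficients by a factorial \cite{Sho00}. For $n=3t+1$ and large $k$, theorem \ref{thm:lower} now gives
$$\frac{n-1}{36(p+1)}-1\leq\ov_{p,k}(n,t,1)\leq\frac{n-1}{p-1}.$$
So at the optimal threshold, no linear scheme improves on clearing denominators by more than an absolute constant factor and an additive constant. The slack $\varepsilon n$ in theorem \ref{thm:moduli} is necessary.

\subsection{Repeated Multiplication}\label{sec:repeated}
Since reconstruction divides by $p^\ell$, one might expect each multiplication in a circuit to use up $\ell$ further digits. This can be avoided by opening a masked product, as in \cite{DN07}. We describe a simple version for $t$ passive adversaries, with $w=1$, $a=0$, $m=k+\ell$ and $n>2j$.

Let $x,x'\in\CC$ share $s$ and $s'$. With the coefficients of proposition \ref{prop:interpolation}(\ref{item:formula}) for $L_{2j}$, player $i$ computes $z_i=\lambda_{P_i}x_ix_i'$, so that $\sum z_i=p^\ell ss'$ in $\ZZ/p^m$. He draws a uniformly random $\eta_i\in\ZZ/p^k$ and deals it with $\CC$. He also splits $p^\ell\eta_i\in\ZZ/p^m$ into $n$ uniformly random summands and sends one to each player. Every player $i$ then announces the sum of $z_i$ and the summands he has received.

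With $\eta=\sum\eta_i$, the announcements add up to $p^\ell(ss'+\eta)$, so everyone learns $ss'+\eta\in\ZZ/p^k$. The players multiply a fixed public sharing of $1$ by this number and subtract their shares of $\eta$. The result is a sharing of $ss'$ in the original scheme $\CC$.

A coalition of $t$ players learns nothing in the process. The shares and summands it receives from an honest player $i$ are independent of $\eta_i$. Given these, the announcements of the honest players are uniformly distributed, subject only to the condition that the sum of all announcements is divisible by $p^\ell$. Hence one share modulus serves for circuits of any depth.

\subsection{A Numerical Example}
Take $n=1000$ players and secrets in $\ZZ/2^{64}$. Over $\FF_2$ there are curves of genus $0$, $1$, $6$ and $50$ with $3$, $5$, $10$ and $40$ rational points, respectively \cite{Ser20}. The table lists the cluster size $\rho$, the overhead $\ell$ from \eqref{eqn:loss}, the length of a share in bits, and the largest $t$ with $3t+4\gamma<n$.

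\begin{center}
\begin{tabular}{rrrrrr}
genus & points & $\rho$ & $\ell$ & share length & $t$\\
\hline
0 & 3 & 500 & 991 & 1055 & 333\\
1 & 5 & 250 & 492 & 556 & 331\\
6 & 10 & 112 & 216 & 280 & 325\\
50 & 40 & 26 & 47 & 111 & 266
\end{tabular}
\end{center}

All four schemes are strongly multiplicative and correct $t$ false shares. For comparison, Shamir's scheme over the Galois ring of degree $10$ reaches $t=333$ with shares of $640$ bits, and an element of any proper Galois ring extension of $\ZZ/2^{64}$ has at least $128$ bits.

\end{document}
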